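\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Ha}{\mathbb{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\mo}{\mathcal{MET}^{\,sec<0}}
\newcommand{\Mo}{\mathcal{M}^{\,sec<0}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\title{A Short Proof of the Farrell--Ontaneda Theorem on the Moduli Space of Negatively Curved Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Section 0. Introduction.}

Let $(M,g_0)$ be a closed hyperbolic $n$-manifold, and let $\mo(M)$ be the space of Riemannian metrics of negative sectional curvature on $M$, with the smooth topology. Identifying metrics that differ by a constant factor and a diffeomorphism gives the {\it moduli space} $\Mo(M)$ and the quotient map
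$$\kappa:\mo(M)\longrightarrow\Mo(M).$$
Farrell and Ontaneda \cite{FO3} proved that a suitable closed geodesic in $M$ forces $\kappa$ to be non-zero on $\pi_k$ and on $H_k$, in each of the cases
$$(*)\qquad\left\{\begin{array}{ll}
k=0, & n\geq 10,\\
k=1, & n\geq 12,\\
k=2p-4\ \mbox{ with $p$ an odd prime}, & n\geq 3k+8.
\end{array}\right.$$
Our purpose is to give a short proof of their theorem.

\head{Remarks.}

\noindent{\bf 1.} Homology is singular, reduced and integral. The base point is $g_0$, and a map is non-zero on $\pi_0$ if it is not constant there.

\noindent{\bf 2.} We put $q=2$ in the first two cases of $(*)$, and $q=p$ in the third.

\medskip
Let $G$ be the finite group of isometries of $M$. For an embedded closed geodesic $\gamma$, write $\ell(\gamma)$ for its length, $\omega(\gamma)$ for the width (radius) of its normal tubular neighborhood, $G_\gamma$ for its stabilizer in $G$, and $o(\gamma)=|G_\gamma|$.

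\head{Main Theorem} (Farrell--Ontaneda). {\it For $(k,n)$ as in $(*)$ and $\ell>0$ there is a number $r=r(n,k,\ell)$ with the following property. Suppose that a closed hyperbolic $n$-manifold $M$ contains an embedded closed geodesic $\gamma$ of length $\ell$, with orientable normal bundle, such that
\begin{enumerate}
\item[(i)] $\omega(\gamma)\geq r$,
\item[(ii)] $o(\gamma)$ is odd and is not divisible by $q$.
\end{enumerate}
Then neither $\pi_k(\kappa)$ nor $H_k(\kappa)$ is zero. Thus $\Mo(M)$ has non-trivial $\pi_k$ and $H_k$.}

\head{Addendum to the Main Theorem.} {\it Let $\epsilon>0$, and allow $r$ to depend on $\epsilon$. The conclusion then holds with ``$-1-\epsilon<sec\leq-1$'' in place of ``$sec<0$'', either in the source of $\kappa$ or in both its source and its target.}

\medskip
We describe the earlier work, and what we take from it.

\begin{enumerate}
\item[1.] In \cite{FO1} classes in $\pi_k(\mo(M))$ are detected by following to infinity the rays normal to a closed geodesic in a cyclic cover. Those classes lie in an orbit of the diffeomorphism group, so $\kappa$ kills them.

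\item[2.] In \cite{FO2} this idea gives an invariant with values in a simplicial quotient $TOP(\bS^1\times\bS^{n-2})/\!/L$, which detects classes in the Teichm\"uller space. The metrics are built from pseudoisotopies by a warping method that goes back to Farrell and Jones \cite{FJ}. Our invariant and our metrics are versions of these, and we establish their properties directly. The only result we quote from \cite{FO1}, \cite{FO2} or \cite{FO3} is a computation about pseudoisotopies of $\bS^1\times\bS^{n-2}$ (Theorem 1.1.1 below). It involves no metrics, and it is an input to the original proof as well.

\item[3.] The passage to the moduli space in \cite{FO3} sums the invariant over $G$ by means of wreath products and iterated symmetric products. For this the Teichm\"uller space is shown to have the homotopy type of a CW complex, using Ebin's slice theorem and a metrization argument. The summands are computed in \cite[Proposition 2.3]{FO3} by adapting the deformations of \cite[Section 6]{FO2}. The idea of summing over $G$, and the two cases of our Proposition 2.2, come from \cite{FO3}.
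\end{enumerate}

Two observations shorten the argument. First, the ordinary coset space $TOP(\bS^1\times\bS^{n-2})/L$ is well behaved. The invariant is therefore a continuous function of the metric, and one formula turns it into a function on $\Mo(M)$. We do not need the Teichm\"uller space, a slice theorem, symmetric products, or isotopies that normalize a metric near its closed geodesic. Second, the infinitely many unwanted copies of the tube around $\gamma$ in the cyclic cover can be carried rigidly to infinity, without collisions, using a linear map of the Klein model. This computes the summands.

Section 1 collects the quoted results and defines the invariant. Section 2 deduces the Main Theorem and its Addendum from Lemma 2.1 and Proposition 2.2, which are proved in Sections 3 and 4.

\section*{Section 1. Preliminaries.}

\subsection*{1.1. Pseudoisotopies.}

Put $N=\bS^1\times\bS^{n-2}\subset\C\times\R^{n-1}$. The group $TOP(N)$ of homeomorphisms of $N$, with the compact-open topology, is metrizable. It is locally contractible by \cite{C}, \cite{EK}. Let $L$ be the closed subgroup formed by the maps
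$$(z,v)\mapsto(wz,A(z)v),\qquad w\in\bS^1,\quad A:\bS^1\to SO(n-1)\ \mbox{ continuous}.$$
Then $\pi_0(L)=\pi_1(SO(n-1))=\Z_2$. Let $X=TOP(N)/L$ be the space of cosets $\varphi L$, with the quotient topology. Let $TOP(N)/\!/L$ be the realization of the quotient $Sing(TOP(N))/Sing(L)$ of singular simplicial sets.

Let $P^s(N)$ be the group of diffeomorphisms of $N\times[0,1]$ that fix $N\times\{0\}$ pointwise, with the smooth topology. The {\it top} of such a pseudoisotopy is its restriction to $N\times\{1\}$.

\head{Theorem 1.1.1} (\cite[Theorem C]{FO2}). {\it For $(k,n)$ as in $(*)$, the group $\pi_k(P^s(N))$ contains an infinite direct sum of copies of $\Z_q$ on which the composite
$$\pi_k(P^s(N))\to\pi_k(TOP(N))\to\pi_k(TOP(N)/\!/L)\to H_k(TOP(N)/\!/L)$$
of the top map, the projection and the Hurewicz map is injective.}

\medskip
Taking inverses shows that it does not matter on which side $L$ acts.

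\subsection*{1.2. The Eilenberg--MacLane space.}

Let $K$ be a $K(\Q/\Z,k)$ complex that is a topological abelian group \cite{Mi}, and let $\iota\in H^k(K;\Q/\Z)$ be its fundamental class. For $k=0$ this is the discrete group $\Q/\Z$. For a map $\phi:\bS^k\to K$ put
$$\deg\phi=\langle\iota,\phi_*[\bS^k]\rangle\in\Q/\Z .$$
We use two standard facts.

\begin{enumerate}
\item[i.] The degree is invariant under free homotopy, and is additive under pointwise addition of maps.

\item[ii.] If $Y$ is metrizable and locally contractible, every class in $H^k(Y;\Q/\Z)$ equals $c^*\iota$ for some continuous $c:Y\to K$. Indeed, the singular and \v Cech cohomology of $Y$ agree \cite[Sections 6.8 and 6.9]{Sp}, and $K$ represents the latter \cite{Hu}.
\end{enumerate}

\subsection*{1.3. The invariant of a metric.}

From now on $\gamma\subset M$ is an embedded closed geodesic of length $\ell$ with orientable normal bundle. A metric and its lifts are denoted by the same letter, $Fg$ is the push-forward of a tensor $g$ by a diffeomorphism $F$, and $d$ is the hyperbolic distance.

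Choose a line $\Lambda_0\subset\Ha^n$ over $\gamma$, and a generator $T$ of its stabilizer in $\pi_1(M)$. Take Fermi coordinates $(s,v,t)\in\R\times\bS^{n-2}\times(0,\infty)$ about $\Lambda_0$, where $t$ is the distance to $\Lambda_0$. The holonomy of $\gamma$ lies in $SO(n-1)$, so
$$T(s,v,t)=(s+\ell,e^Bv,t),\qquad B\ \mbox{ skew-symmetric},\quad\|B\|\leq\pi .$$
Let $Q=\Ha^n/\langle T\rangle$. Give the image in $Q$ of $(\ell\theta,e^{\theta B}v,t)$ the coordinates $(e^{2\pi i\theta},v,t)$. This identifies $Q$ with $\bS^1\times\R^{n-1}$, in polar coordinates, and orients both $Q$ and its core circle. Off the core, that is, on $N\times(0,\infty)$,
$$g_0=dt^2+\sigma_t,\qquad\sigma_t=\ell^2\cosh^2(t)\,d\theta^2+\sinh^2(t)\,|dv+Bv\,d\theta|^2.\eqno(1)$$
Setting $t=\infty$ identifies $(\partial\Ha^n\setminus\partial\Lambda_0)/\langle T\rangle$ with $N$.

For $C\geq1$ let $\cE_C$ be the space of negatively curved metrics $g$ on $Q$ with $C^{-2}g_0\leq g\leq C^2g_0$. We give it the metrizable topology of smooth convergence {\it on compact sets}. Each $g\in\cE_C$ is complete and has the following properties.

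\begin{enumerate}
\item[i.] {\it Every unit speed $g$-geodesic ray $\xi$ in $\Ha^n$ has a limit in $\partial\Ha^n$, which depends continuously on $g\in\cE_C$ and $\xi'(0)$.} Indeed, $\xi$ is $g$-minimizing, so $d(\xi(0),\xi(t))\geq t/C$, and its hyperbolic speed is at most $C$. Its Euclidean speed in the Poincar\'e ball is therefore at most $2Ce^{d(0,\xi(0))-t/C}$. So $\xi(t)$, which for fixed $t$ is continuous in $(g,\xi'(0))$, converges locally uniformly in these data as $t\to\infty$.

\item[ii.] {\it There is a unique closed $g$-geodesic $\gamma_g$ homotopic to the oriented core, and it lies in a compact set independent of $g\in\cE_C$.} Indeed, the core has $g$-length at most $C\ell$. Loops in its class of $g$-length at most $C\ell$ have hyperbolic length at most $C^2\ell$. They stay in a fixed compact set, because $d(x,Tx)\to\infty$ as $d(x,\Lambda_0)\to\infty$. So a shortest loop exists, and negative curvature gives uniqueness.

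\item[iii.] {\it Taking limits of normal rays defines a homeomorphism $E_g$ from the unit normal bundle of $\gamma_g$ onto $N$.} Indeed, $\gamma_g$ lifts to a $T$-invariant $g$-geodesic with the same ends as $\Lambda_0$. By negative curvature, the rays normal to it diverge from it and from one another. But $g$-rays are hyperbolic quasi-geodesics, so two with the same limit stay a bounded distance apart, by the Morse lemma \cite[III.H.1.7]{BH}. Hence $E_g$ is a well defined continuous injection between closed connected $(n-1)$-manifolds, and invariance of domain applies.
\end{enumerate}

Parametrize $\gamma_g$ by $\bS^1$ with constant speed, and choose a continuous, positively oriented, $g$-orthonormal normal frame along it. This identifies its unit normal bundle with $N$, and so makes $E_g$ an element of $TOP(N)$. Other choices multiply $E_g$ on the right by an element of $L$. We define
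$$\delta(g)=E_gL\in X.$$

This coset does not change when $g$ is rescaled. Next let $F$ be an orientation preserving bi-Lipschitz diffeomorphism of $\Ha^n$ that commutes with $T$. Its extension to $\partial\Ha^n$ induces an element $\partial F\in TOP(N)$. Since $F$ carries the closed geodesic, frames and rays of $g$ to those of $Fg$,
$$\delta(Fg)=\partial F\cdot\delta(g).\eqno(2)$$

\head{Lemma 1.3.1.} {\it The map $\delta$ is continuous on each $\cE_C$. Applied to lifted metrics, it gives a continuous map $\delta:\mo(M)\to X$, and $\delta(\psi g)=\delta(g)$ for every diffeomorphism $\psi$ of $M$ homotopic to the identity.}

\head{Proof.} Let $g_j\to g$ in $\cE_C$. It suffices to find a subsequence along which $\delta(g_j)\to\delta(g)$. By (ii) the initial vectors of the parametrized geodesics $\gamma_{g_j}$ lie in a compact set. So a subsequence converges in $C^1$ to a closed $g$-geodesic, which must be $\gamma_g$. Transfer a normal frame of $\gamma_g$ to $\gamma_{g_j}$ by the product trivialization of $TQ$, project it to the normal bundle, and apply Gram--Schmidt. The resulting frames converge uniformly, so $E_{g_j}\to E_g$ uniformly by (i).

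Each point of $\mo(M)$ has a neighborhood whose lifts lie in a single $\cE_C$, which gives the second assertion. Finally, lift a homotopy from the identity to $\psi$. We get a lift $F$ of $\psi$ that commutes with $T$ and is boundedly homotopic to the identity. It preserves orientation and $\partial F=1$, so (2) applies.\done

\section*{Section 2. Proof of the Main Theorem.}

We need one topological statement and one geometric statement. In both, $u\mapsto h_u$ is a map $\bS^k\to P^s(N)$ based at the identity, $\varphi_u$ is the top of $h_u$, and $\bar\varphi:\bS^k\to X$ is the map $u\mapsto\varphi_uL$.

\head{Lemma 2.1.} {\it For $(k,n)$ as in $(*)$ there are a based map $h:\bS^k\to P^s(N)$ and a continuous map $c:X\to K$ with $\deg(c\circ\bar\varphi)=1/q$.}

\head{Proposition 2.2.} {\it Given a based map $h:\bS^k\to P^s(N)$, $\ell>0$ and $0<\eta<1$, there is $r=r(n,h,\ell,\eta)$ with the following property. If $\ell(\gamma)=\ell$ and $\omega(\gamma)\geq r$, there is a based map $\alpha:\bS^k\to\mo(M)$, with all curvatures in $(-1-\eta,-1+\eta)$, such that for $f\in G$ the map $u\mapsto\delta(f\alpha(u))$ is freely homotopic
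\begin{enumerate}
\item[(a)] to a constant, if $f\notin G_\gamma$,
\item[(b)] to $\bar\varphi$, if $f\in G_\gamma$ and $f$ has odd order.
\end{enumerate}}

Assume these for now. For each $(k,n)$ fix $h$ and $c$ as in the Lemma, and take $r$ and $\alpha$ from the Proposition with $\eta=1/2$. Then $r$ depends only on $n$, $k$ and $\ell$. Define a continuous map
$$\Phi:\mo(M)\to K,\qquad\Phi(g)=\sum_{f\in G}c\big(\delta(fg)\big).$$
(This is a form of the classical transfer for a finite group action.)

Rescaling $g$ does not change $\Phi(g)$. By Mostow rigidity \cite{Mo}, any diffeomorphism $\psi$ of $M$ is homotopic to an isometry $f_\psi$. Then $f\psi(ff_\psi)^{-1}$ is homotopic to the identity, and Lemma 1.3.1 gives $\delta(f\psi g)=\delta(ff_\psi g)$. So replacing $g$ by $\psi g$ only permutes the summands. By the definition of the quotient topology, $\Phi=\bar\Phi\circ\kappa$ for a continuous map $\bar\Phi:\Mo(M)\to K$.

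Every element of $G_\gamma$ has odd order, by hypothesis (ii). So Proposition 2.2 and the additivity of the degree give
$$\deg(\bar\Phi\circ\kappa\circ\alpha)=\sum_{f\in G_\gamma}\frac1q=\frac{o(\gamma)}{q}\neq0\quad\mbox{in }\Q/\Z .$$
Hence $\kappa_*\alpha_*[\bS^k]\neq0$ in $H_k(\Mo(M))$, and in particular $\kappa\circ\alpha$ is not null-homotopic. Both assertions of the Main Theorem follow.\done

For the Addendum, choose $\eta$ with $(1+\eta)/(1-\eta)\leq1+\epsilon$, and multiply $\alpha(u)$ by the positive number $-\max sec(\alpha(u))$. This gives a based family of metrics with $-1-\epsilon<sec\leq-1$, and leaves $\kappa\circ\alpha$ unchanged. The class of this family is non-zero in $H_k(\Mo(M))$. So it is also non-zero in the homology of the pinched moduli space, through which the map factors.\done

\section*{Section 3. Proof of Lemma 2.1.}

We first construct a local section of $TOP(N)\to X$. For $\varphi\in TOP(N)$, with components $\varphi_1\in\C$ and $\varphi_2\in\R^{n-1}$, define a complex number and a loop of square matrices by
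$$a_\varphi=\int_N\bar z\,\varphi_1(z,v),\qquad D_\varphi(z)=\int_{\bS^{n-2}}\varphi_2(z,v)\,v^{\top},$$
using the rotation invariant probability measures. If $\lambda\in L$ is given by $\lambda(z,v)=(wz,A(z)v)$, a change of variables shows that
$$a_{\varphi\lambda}=w\,a_\varphi,\qquad D_{\varphi\lambda}(z)=D_\varphi(wz)A(z).\eqno(3)$$
Let $U$ be the set of $\varphi$ with $a_\varphi\neq0$ and $\det D_\varphi(z)>0$ for all $z$. It is open, it contains the identity, and $UL=U$. For $\varphi\in U$ let $R(\varphi)\in L$ be the element with
$$w=a_\varphi/|a_\varphi|,\qquad A=(D_\varphi D_\varphi^{\top})^{-1/2}D_\varphi .$$
The map $R$ is continuous, and $R(\varphi\lambda)=R(\varphi)\lambda$ by (3). So $\varphi L\mapsto\varphi R(\varphi)^{-1}$ is a continuous section over $U/L$. Its translates show that $TOP(N)\to X$ is a locally trivial principal $L$-bundle.

It follows that $X$ is locally a retract of an open subset of $TOP(N)$, and hence is locally contractible. It is metrizable, being the quotient of a metrizable group by a closed subgroup. Moreover, every singular simplex of $X$ lifts to $TOP(N)$, uniquely up to a singular simplex of $L$. Thus $Sing(X)=Sing(TOP(N))/Sing(L)$, and $H_k(X)=H_k(TOP(N)/\!/L)$.

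Let $h$ represent a non-zero element of the subgroup in Theorem 1.1.1. Then $\bar\varphi_*[\bS^k]\in H_k(X)$ is non-zero. Its order is $q$ if $k>0$, and is infinite if $k=0$. In either case, since $\Q/\Z$ is divisible, some homomorphism $H_k(X)\to\Q/\Z$ sends it to $1/q$. By the universal coefficient theorem this homomorphism is evaluation on a class in $H^k(X;\Q/\Z)$. By fact (ii) of Section 1.2, that class is $c^*\iota$ for some continuous $c:X\to K$.\done

\head{Remark.} In \cite{FO2} the ordinary coset space is set aside, with the comment that the projection onto it is not a fibration. The section above shows that it is one when the loops $A$ are only required to be continuous. Requiring them to be smooth would not change the weak homotopy type of $L$ or of $TOP(N)/\!/L$, so Theorem 1.1.1 does not depend on this convention.

\section*{Section 4. Proof of Proposition 2.2.}

\subsection*{4.1. The family of metrics.}

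By uniqueness of collars we may assume that, uniformly in $u$, the map $h_u$ is the identity near $N\times\{0\}$ and is $\varphi_u\times1$ near $N\times\{1\}$. Extend it to a diffeomorphism $\bar h_u$ of $Q$, by the identity on the core and by $\varphi_u\times1$ for $t\geq1$. Fix a smooth function $\beta:\R\to[0,1]$ equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[1/2,\infty)$. For $r\geq4$ define metrics on $Q$ by
$$\rho_u=dt^2+\big(1-\beta(t/r)\big)\,\sigma_t+\beta(t/r)\,\varphi_u^*\sigma_t,\qquad g_u=\bar h_u\,\rho_u .$$
Then $g_u=g_0$ near the core and for $t\geq r/2$. When $u$ is the base point, $g_u=g_0$ everywhere.

\head{Lemma 4.1.} {\it If $r$ is large enough, depending only on $n$, $h$, $\ell$ and $\eta$, then all curvatures of $g_u$ lie in $(-1-\eta,-1+\eta)$, and $\delta(g_u)=\varphi_uL$.}

\head{Proof.} We estimate the curvature of the isometric metric $\rho_u$. It is hyperbolic for $t\leq r/4$. For $t\geq r/4$ write
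$$\rho_u=dt^2+e^{2t}\sum m_{ij}(x,t)\,dx_i\,dx_j$$
in a fixed finite collection of compact coordinate patches covering $N$. The parameters $u$ and $B$ range over compact sets. So by (1) the matrices $(m_{ij})$ are uniformly positive definite and uniformly $C^2$-bounded, and their first and second derivatives that involve $t$ are $O(1/r)$. The constants depend only on $n$, $h$ and $\ell$.

Near a point $(x_0,t_0)$ with $t_0\geq r/4$, substitute $x=x_0+e^{-t_0}y$ and $t=t_0+w$. The metric becomes
$$dw^2+e^{2w}\sum m_{ij}(x_0+e^{-t_0}y,\,t_0+w)\,dy_i\,dy_j .$$
Its 2-jet at the origin differs by $O(1/r)$ from that of the metric
$$dw^2+e^{2w}\sum m_{ij}(x_0,t_0)\,dy_i\,dy_j ,$$
which has constant curvature $-1$. Hence $sec(\rho_u)=-1+O(1/r)$, uniformly.

The core is a closed $\rho_u$-geodesic, and the curves $t\mapsto(x,t)$, $x\in N$, are its normal $\rho_u$-rays. So the normal $g_u$-rays are $t\mapsto\bar h_u(x,t)$. Such a ray leaves the core in the direction $x$ and has limit $\varphi_u(x)$.\done

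Fix such an $r$. By compactness all the $g_u$ lie in a single $\cE_C$. Regard $b_u=g_u-g_0$ as a $T$-invariant tensor on $\Ha^n$. It is supported within distance $r/2$ of $\Lambda_0$.

Suppose that $a_i$ are isometries of $\Ha^n$ such that the lines $a_i\Lambda_0$ are pairwise at least $2r$ apart. Then the sum
$$g_0+\sum_i a_ib_u\eqno(4)$$
is locally finite, and near each point it equals $g_0$ or one of the $a_ig_u$. So it is a metric with curvatures in $(-1-\eta,-1+\eta)$, and {\it it belongs to $\cE_C$ whenever it is $T$-invariant}.

Since $\omega(\gamma)\geq r$, the lines over $\gamma$ are pairwise at least $2r$ apart. Let the $a_i$ run over coset representatives of $\pi_1(M)/\langle T\rangle$. Then (4) is $\pi_1(M)$-invariant, and we define $\alpha(u)$ to be the metric it induces on $M$.

\subsection*{4.2. Moving the tubes to infinity.}

No non-zero power of $T$ preserves a line other than $\Lambda_0$. So any choice for these lines can be made equivariantly, by making it for one line in each $\langle T\rangle$-orbit. In the next Lemma we allow lines that cross $\Lambda_0$, because $f(\gamma)$ may cross $\gamma$.

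\head{Lemma 4.2.} {\it To each line $\Lambda\neq\Lambda_0$ in $\Ha^n$ one can assign, $T$-equivariantly, a number $\tau_\Lambda\in(0,2]$ and a continuous path of lines $\Lambda(\tau)$, $0\leq\tau<\tau_\Lambda$, starting at $\Lambda$, such that:
\begin{enumerate}
\item[1.] $\Lambda(\tau)$ leaves every compact set as $\tau\to\tau_\Lambda$,
\item[2.] $d(\Lambda(\tau),\Lambda'(\tau))\geq d(\Lambda,\Lambda')$ whenever both lines are defined,
\item[3.] $d(x,\Lambda(\tau))\geq d(x,\Lambda)$ for all $x\in\Lambda_0$.
\end{enumerate}}

\head{Proof.} Use the Klein model, in which $\Ha^n$ is the open unit ball of $\R\times\R^{n-1}$ and lines are chords. Let $\Lambda_0$ lie on the first axis. For $0\leq\tau\leq1$ define $S_\tau:\Ha^n\to\Ha^n$ by
$$S_\tau(y_1,y_2)=(y_1,(1-\tau)y_2).$$
In Fermi coordinates $S_\tau$ keeps $s$ and $v$ and multiplies $\tanh t$ by $1-\tau$. So it commutes with $T$ and fixes $\Lambda_0$ pointwise. It does not increase hyperbolic distances. For $\tau<1$ this is the classical consequence of the cross-ratio formula for $d$, since $S_\tau$ is an injective affine map of the ball into itself. For $\tau=1$ it follows by continuity.

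For $\tau<1$ put
$$\Lambda(\tau)=\{y\in\Ha^n:\ S_\tau(y)\in\Lambda\}.$$
This is a continuously varying chord for as long as it is non-empty. Properties 2 and 3 hold because $S_\tau$ maps $\Lambda(\tau)$ into $\Lambda$.

Suppose that $\Lambda$ misses $\Lambda_0$, and put $\tau_\Lambda=1-\tanh d(\Lambda,\Lambda_0)$. The image of $S_\tau$ is $\{\tanh t<1-\tau\}$ for $\tau<1$, and is $\Lambda_0$ for $\tau=1$. So it meets $\Lambda$ for $\tau<\tau_\Lambda$, but not for $\tau=\tau_\Lambda$. Property 1 follows, since an accumulation point $y\in\Ha^n$ of the $\Lambda(\tau)$ as $\tau\to\tau_\Lambda$ would satisfy $S_{\tau_\Lambda}(y)\in\Lambda$.

Suppose instead that $\Lambda$ crosses $\Lambda_0$ at $x_\Lambda$, with direction $(w_1,w_2)$, $w_2\neq0$. Then $\Lambda(\tau)$ is the chord through $x_\Lambda$ with direction $((1-\tau)w_1,w_2)$. Use this description to define $\Lambda(1)$, which lies in the hyperplane $S_1^{-1}(x_\Lambda)$. During $1\leq\tau<2=\tau_\Lambda$, slide it to infinity inside this hyperplane, choosing the motions equivariantly. For $\tau\geq1$ only lines of this kind remain, and properties 2 and 3 hold because $S_1$ maps $\Lambda(\tau)$ to the point $x_\Lambda\in\Lambda$.\done

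We now prove Proposition 2.2, first when $f\notin G_\gamma$ or $f=1$. On $\Ha^n$ we have
$$f\alpha(u)=g_0+\sum_\Lambda a_\Lambda b_u,$$
where $\Lambda$ runs over the lines above $f(\gamma)$, and $a_\Lambda$ is any lift of $f$ taking $\Lambda_0$ to $\Lambda$. If $f\notin G_\gamma$, the line $\Lambda_0$ does not occur. If $f=1$, it contributes the summand $b_u$.

The map $a\mapsto a\Lambda_0$ from the isometry group of $\Ha^n$ to the space of lines is a fiber bundle. So for each $\Lambda\neq\Lambda_0$ in the sum there is a path of isometries $a_\Lambda(\tau)$, starting at $a_\Lambda$, with $a_\Lambda(\tau)\Lambda_0=\Lambda(\tau)$. We choose the $a_\Lambda$ and these paths so that $a_{T\Lambda}(\tau)=Ta_\Lambda(\tau)$.

For $0\leq\tau\leq2$ define $g_{u,\tau}$ by replacing each summand with $\Lambda\neq\Lambda_0$ by $a_\Lambda(\tau)b_u$ if $\tau<\tau_\Lambda$, and by $0$ if $\tau\geq\tau_\Lambda$. By properties 2 and 3 the lines involved stay at least $2r$ apart. So $g_{u,\tau}$ is a $T$-invariant metric of the form (4), and it lies in $\cE_C$. By property 1 each summand is continuous in $(u,\tau)$ for smooth convergence on compact sets. By property 3 only finitely many summands are ever non-zero on a given ball centered on $\Lambda_0$. Hence $(u,\tau)\mapsto g_{u,\tau}$ is a homotopy in $\cE_C$, and Lemma 1.3.1 shows that $\delta(g_{u,\tau})$ is a homotopy in $X$.

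This homotopy starts at $\delta(f\alpha(u))$. If $f\notin G_\gamma$ it ends at the constant $\delta(g_0)$, which gives (a). If $f=1$ it ends at $\delta(g_u)=\varphi_uL$, which gives (b) for $f=1$.

Finally, let $f\in G_\gamma$ have odd order $m$. Then $f$ preserves the orientations of $\gamma$ and of its normal bundle. So a lift $F$ of $f$ preserving $\Lambda_0$ has the form $(s,v,t)\mapsto(s+s_0,A_0v,t)$ with $A_0\in SO(n-1)$. It normalizes $\langle T\rangle$ and preserves the direction of $\Lambda_0$, so it commutes with $T$, and its form shows that $\partial F\in L$. Since $F^m$ is a power of $T$, we have $(\partial F)^m=1$. As $\pi_0(L)=\Z_2$ and $m$ is odd, $\partial F$ is joined to the identity by a path in $L$. By (2),
$$\delta(f\alpha)=\partial F\cdot\delta(\alpha)\simeq\delta(\alpha)\simeq\bar\varphi .$$
This gives (b) in general and completes the proof.\done

\begin{thebibliography}{99}

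\bibitem{BH} M. R. Bridson and A. Haefliger, {\it Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem{C} A. V. \v Cernavski\u\i, {\it Local contractibility of the group of homeomorphisms of a manifold}, Mat. Sb. {\bf 79} (1969), 307--356.

\bibitem{EK} R. D. Edwards and R. C. Kirby, {\it Deformations of spaces of imbeddings}, Ann. of Math. {\bf 93} (1971), 63--88.

\bibitem{FJ} F. T. Farrell and L. E. Jones, {\it Negatively curved manifolds with exotic smooth structures}, J. Amer. Math. Soc. {\bf 2} (1989), 899--908.

\bibitem{FO1} F. T. Farrell and P. Ontaneda, {\it On the topology of the space of negatively curved metrics}, J. Differential Geom. {\bf 86} (2010); arXiv:math/0607367.

\bibitem{FO2} F. T. Farrell and P. Ontaneda, {\it Teichm\"uller spaces and negatively curved fiber bundles}, Geom. Funct. Anal. {\bf 20} (2010). Numbering as in arXiv:0709.0998.

\bibitem{FO3} F. T. Farrell and P. Ontaneda, {\it On the moduli space of negatively curved metrics of a hyperbolic manifold}, J. Topol. {\bf 3} (2010). Numbering as in arXiv:0805.2635.

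\bibitem{Hu} P. J. Huber, {\it Homotopical cohomology and \v Cech cohomology}, Math. Ann. {\bf 144} (1961), 73--76.

\bibitem{Mi} J. Milnor, {\it The geometric realization of a semi-simplicial complex}, Ann. of Math. {\bf 65} (1957), 357--362.

\bibitem{Mo} G. D. Mostow, {\it Quasi-conformal mappings in $n$-space and the rigidity of hyperbolic space forms}, Publ. Math. IH\'ES {\bf 34} (1968), 53--104.

\bibitem{Sp} E. H. Spanier, {\it Algebraic Topology}, McGraw-Hill, 1966.

\end{thebibliography}

\end{document}
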